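\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Rough Volterra equations with Besov kernels\\ in the full subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
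\maketitle

\begin{abstract}
We solve rough Volterra equations of convolution type for all kernels in $\B^\gamma_{1,\infty}$ and all enhanced signals in $\B^{\beta-1}_{p,\infty}$ with $\beta+\gamma-1>1/p$. The kernel may have arbitrarily many singularities and the vector fields need not be small. For causal kernels the solution is unique and locally Lipschitz continuous in the data. It is global if $\beta\ge0$ and may explode if $\beta<0$, while uniqueness fails if $\beta+\gamma-1\le1/p$. For two-sided kernels and $\beta>0$, solutions exist for data of any size. As an application we obtain a global pathwise theory for Volterra equations driven jointly by Brownian motion and L\'evy processes.
\end{abstract}

\section{Introduction}

Volterra equations of convolution type,
\begin{equation}\label{eq:intro}
u(t)=u_0(t)+\int_\R\phi(t-s)\sigma(u(s))\xi(s)\dd s ,
\end{equation}
describe random systems with memory. With white noise as the signal $\xi$ they go back to Berger and Mizel \cite{BM}, and with singular kernels $\phi$ they are used to model rough volatility \cite{BFGMS}. If $\xi\in\B^{\beta-1}_{p,\infty}$ and $\phi\in\B^\gamma_{1,\infty}$, one expects $u$ to have Besov regularity
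\[
\alpha:=\beta+\gamma-1 .
\]
The product $\sigma(u)\xi$ then has no classical meaning once $\alpha+\beta\le1$.

After the work of Deya and Tindel \cite{DT} on smooth kernels, Pr\"omel and Trabs \cite[Theorem~3.10]{PT} proved that the It\^o--Lyons map of \eqref{eq:intro} is a locally Lipschitz function of $\xi$ and the resonant term $\pi(\phi*\xi,\xi)$. They assume $p\ge3$, $\beta>0$, $\alpha>1/3$ and $2\alpha+\beta>1$. They also require that $\sigma$ is small, that $\sigma(0)=0$, and that
\begin{equation}\label{eq:moment}
(\cdot-r)\phi\in\B^{\gamma+1}_{1,\infty}\quad\text{for some }r\in\R .
\end{equation}
This last condition confines the singularity of the kernel to one point. For large $\sigma$ they solve a localised equation under a further structural assumption on $\phi$.

The aim of this article is to remove these restrictions and to determine the range of parameters in which the equation is well posed. Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} give the following answer, for all $p\in[1,\infty]$, all kernels in $\B^\gamma_{1,\infty}$ and all bounded, sufficiently smooth $\sigma$.
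\begin{itemize}
\item For causal kernels the initial value problem is locally well posed whenever $\alpha>1/p$. If $\alpha\le1/p$, uniqueness fails even among classical solutions.
\item The solution is global whenever, in addition, $\beta\ge0$. For every $\beta<0$ it can explode.
\item For two-sided kernels, $\alpha>1/p$ and $\beta>0$, a solution exists on $\R$ for data of any size. It is unique if $\sigma$ is small.
\end{itemize}
The signal is enhanced by terms indexed by finitely many trees. Under the assumptions of \cite{PT} this enhancement is determined by the resonant term, so the smallness condition is removed on the very rough path space used there (Corollary~\ref{cor:PT}). Without \eqref{eq:moment} the resonant term is not sufficient (Example~\ref{ex:two}).

Several works have extended parts of \cite{PT}. Volterra rough paths were developed by Harang and Tindel \cite{HT} for $\alpha>1/3$, by Harang, Tindel and Wang \cite{HTW} for $\alpha>1/4$, and by Bruned and Katsetsiadis \cite{BK} for arbitrary roughness. Their kernels need not be of convolution type, but they are causal and singular only on the diagonal, and the driving path is H\"older continuous. Bayer et al.\ \cite{BFGMS} treat the fractional kernel with regularity structures. In the Besov scale, Friz and Seeger \cite{FS} study ordinary rough differential equations with $\alpha>1/p$, and Hairer and Labb\'e \cite{HL} extend the calculus of regularity structures. Equations with finitely many delays are considered in \cite{NNT}. None of these results covers general Besov kernels.

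Our proof follows the renormalisation group approach of Kupiainen \cite{Ku} and Duch \cite{Du}, in the tree coordinates that Chandra and Ferdinand \cite{CF} use for $\phi=\ind_{[0,\infty)}$. The effective force, its remainder and the causal resolvents are taken from these works. The induction over scales is modelled on Davie \cite{Da}. Working at a scale on which the solution oscillates little is familiar from a priori bounds for singular SPDEs \cite{CFW}. We add two ingredients. First, we run the scheme using only $L^1$-bounds on the dyadic pieces of the kernel, so the location of its singularities plays no role. Second, we grade the Lebesgue exponents by the order of the expansion. This retains the $L^p$-information that gives global solutions when $\beta<1/p$, a range which contains signals with jumps and in which an embedding into H\"older spaces would lead to the explosive regime.

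\medskip
\textit{Plan of the paper:} Section~\ref{sec:scales} introduces the norms. Section~\ref{sec:main} contains the main theorem, its proof and the counterexamples. In Section~\ref{sec:lift} the enhancement is related to the resonant term and constructed for semimartingales. Section~\ref{sec:appl} treats stochastic equations with jumps, and Appendix~\ref{sec:app} contains a Taylor estimate.

\subsection{Setting up the equation}

We consider the system
\begin{equation}\label{eq:V}
u^\ell=u_0^\ell+\phi^\ell*\big(\sigma^\ell(u)\xi^\ell\big),\qquad \ell=1,\dots,n,
\end{equation}
with scalar $\phi^\ell,\xi^\ell$ and $\sigma^\ell\colon\R^n\to\R$, and abbreviate it as $u=u_0+\phi*(\sigma(u)\xi)$. An equation with several convolution terms and matrix-valued vector fields takes this form if each scalar summand is made a separate component. We fix the following.
\begin{itemize}
\item Exponents $p\in[1,\infty]$, $\alpha>1/p$ and $\beta_\ell<1$. We put $\gamma_\ell:=\alpha+1-\beta_\ell$, $\beta:=\min_\ell\beta_\ell$ and $\gamma:=\max_\ell\gamma_\ell$.
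\item Signals $\xi^\ell\in\B^{\beta_\ell-1}_{p,\infty}$ and kernels $\phi^\ell\in\B^{\gamma_\ell}_{1,\infty}$. The maxima of their norms are denoted by $\|\xi\|$ and $\|\phi\|$. The kernel is \emph{causal} if it is supported in $[0,\infty)$.
\item The notation $a:=\alpha-1/p$, $\eps_j:=2^{-ja}$ and $1/p_s:=\min(1,s/p)$ for $s\in\N_0$.
\item The least integer $m>1-\beta$, so $m=1$ if $\beta>0$, and an integer $N\ge1$ such that
\begin{equation}\label{eq:theta}
\theta:=(N+1)a+1/p_{N+1}-\gamma>0 .
\end{equation}
\item An initial condition $u_0\in\B^\kappa_{p_N,\infty}$, where $\kappa:=Na+1/p_N$.
\item A coefficient $\sigma\in C_b^{N+m+1}$. If $\alpha<1$, we only require $\sigma\in C_b^{N+m}$. The corresponding norm is $\|\sigma\|$.
\end{itemize}
For $p\ge3$, $\beta>0$, $\alpha<1$ and $N=2$ these conditions read $2\alpha+\beta>1$, $u_0\in\B^{2\alpha}_{p/2,\infty}$ and $\sigma\in C_b^3$, as in \cite{PT}.

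\section{Scale decomposition and Besov spaces}\label{sec:scales}

We use the Littlewood--Paley blocks $\Delta_j$, the Besov norms $\|\cdot\|_{s,p,q}$, the paraproduct $T_fg$ and the resonant term $\pi(f,g)$ as in \cite{BCD,PT}.

Fix an integer $L>\max(\gamma+1,\kappa,2m+2)$ and a function $\eta\in C_c^\infty((1,2))$ with $\int\eta=1$ and $\int t^\nu\eta\dd t=0$ for $1\le\nu\le L$. For $j\ge0$ let $P_j$ be convolution with $2^j\eta(2^j\cdot)$, and put $\dot P_j:=P_{j+1}-P_j$ and $\dot P_{-1}:=P_0$. The vanishing moments give the usual estimate for local means,
\begin{equation}\label{eq:means}
\|\partial^\nu\dot P_jh\|_{L^q}\lesssim2^{j(\nu-s+1/r-1/q)}\|h\|_{s,r,\infty},\qquad q\ge r,\ s\le L,\ \nu\in\N_0 .
\end{equation}
We decompose the kernel by
\[
K_j:=\dot P_j\phi\quad(j\ge-1),\qquad G_j:=\phi-P_j\phi=\sum_{i\ge j}K_i\quad(j\ge0).
\]
If $\phi$ is causal, then $K_j$ is supported in $[2^{-j-1},\infty)$.

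Let $Q_j:=(1+2^{-j}\partial)^{-1}$, which is convolution with $2^je^{-2^jt}\ind_{t>0}$. Let $I=(-\infty,T)$ with $T\le\infty$; finite $T$ will be used only for causal kernels. For a function $g$, a distribution $f=(f^\ell)$, $j\ge-1$ and $s\in\N_0$, set
\begin{align*}
\|g\|_{j,s}&:=\sup_{q\in[p_s,\infty]}2^{j/q}\sum_{\nu=0}^m2^{-j\nu}\|g^{(\nu)}\|_{L^q(I)},\\
|f|_{j,s}&:=\max_\ell\sup_{q\in[p_s,\infty]}2^{j(1/q-\gamma_\ell)}\|Q_j^{m+1}f^\ell\|_{L^q(I)},\qquad
[f]:=\sup_{j\ge-1}\eps_j^{-1}|f|_{j,1}.
\end{align*}
Let $\la g\ra_{j,s}$ be defined like $\|g\|_{j,s}$ but without the term $\nu=0$. The norms with index $s$ increase with $s$. A superscript $t$ indicates that $I=(-\infty,t)$. A quantity that contains $s$ copies of the signal will have size $\eps_j^s$ in the norm with index $s$. For instance, \eqref{eq:means} gives
\begin{equation}\label{eq:u0}
\|\dot P_ju_0\|_{j,N}\lesssim\eps_j^N\|u_0\|_{\kappa,p_N,\infty}.
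\end{equation}

\begin{lem}\label{lem:norms}
The following estimates hold uniformly in $j$ and $I$.
\begin{enumerate}
\item[(i)] $\|gh\|_{j,s+s'}\lesssim\|g\|_{j,s}\|h\|_{j,s'}$.
\item[(ii)] For $i\ge j$, we have $\|Q_jf\|_{L^q}\le\|Q_if\|_{L^q}$ and $|f|_{j,s}\lesssim2^{(i-j)(\gamma-1/p_s)}|f|_{i,s}$.
\item[(iii)] $\|K_j*f\|_{j,s}\lesssim\|\phi\|\,|f|_{j,s}$, also with any fixed number of derivatives on the left. For causal $\phi$, the right side may be taken on $(-\infty,T-2^{-j-1})$. Moreover, $\|\phi*f\|_{\B^\alpha_{p,\infty}(I)}\lesssim\|\phi\|[f]$.
\item[(iv)] If $1/q=1/q_1+1/q_2\le1$, then
\[
\|Q_j^m(gf)\|_{L^q}\lesssim\|Q_j^mf\|_{L^{q_1}}\sum_{\nu\le m}2^{-j\nu}\|g^{(\nu)}\|_{L^{q_2}},
\]
and the same holds with $m+1$ in place of $m$. If $f$ lies in the component $\ell$, then
\[
|gf|_{j,s+s'}\lesssim\|g\|_{j,s'}\,2^{j(1/p_s-\gamma_\ell)}\|Q_j^mf\|_{L^{p_s}} .
\]
\item[(v)] $\|Q_j^mh\|_{L^q}\lesssim2^{-j\varsigma}\|h\|_{\varsigma,q,\infty}$ for $-m<\varsigma<0$. In particular, $|g\xi|_{j,s+1}\lesssim\eps_j\|\xi\|\,\|g\|_{j,s}$, and $[\xi]\sim\|\xi\|$ if $I=\R$.
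\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is H\"older's inequality, since $1/p_{s+s'}\le1/p_s+1/p_{s'}$.

For (ii), we use $Q_j=\big((1-2^{j-i})Q_j+2^{j-i}\big)Q_i$. The bracket is convolution with a probability measure on $[0,\infty)$. In its $(m+1)$-th power, every term except $2^{(j-i)(m+1)}\mathrm{Id}$ contains a factor $Q_j$, and $Q_j$ maps $L^{p_s}$ to $L^q$ with norm $\lesssim2^{j(1/p_s-1/q)}$.

For (iii), write $K_j*f=\big((1+2^{-j}\partial)^{m+1}K_j\big)*Q_j^{m+1}f$ and apply \eqref{eq:means} and Young's inequality. The last claim follows because a series $\sum_jh_j$ with $\|\partial^\nu h_j\|_{L^p(I)}\le2^{j(\nu-\alpha)}$ for $\nu\le L$ is bounded in $\B^\alpha_{p,\infty}(I)$.

For (iv), let $b=Q_j^mf$. The Leibniz rule gives $gf=\sum_{\nu\le m}(2^{-j}\partial)^\nu(c_\nu b)$, where each $c_\nu$ is a linear combination of the functions $2^{-j\nu'}g^{(\nu')}$ with $\nu'\le m$. The operator $Q_j^m(2^{-j}\partial)^\nu=Q_j^{m-\nu}(1-Q_j)^\nu$ is bounded on $L^q$. This proves the first estimate, and one more application of $Q_j$ gives the second.

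Part (v) follows from (iv) and the bounds $\|Q_j^m\Delta_ih\|_{L^q}\lesssim\min(1,2^{m(j-i)})\|\Delta_ih\|_{L^q}$ and $\|\Delta_jh\|_{L^q}\lesssim\|Q_j^{m+1}h\|_{L^q}$.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:main}

\subsection{Rough signals and the main theorem}

Since $u=P_ju+(u_0-P_ju_0)+G_j*f$ with $f=\sigma(u)\xi$, we can expand $f$ around $P_ju$ in powers of the small kernel $G_j$. The terms of this expansion are indexed by trees.

A \emph{tree} $\tau$ is a planar rooted tree with root $o$ and $|\tau|$ vertices, each vertex $x$ carrying a label $\ell(x)\in\{1,\dots,n\}$. We write $\tau_x$ for the subtree formed by $x$ and its descendants. A \emph{trunk} of $\tau$ is a subtree containing $o$. For $\xi\in L^p\cap L^\infty$ and scalar test functions $g=(g_x)_{x\in\tau}$, the \emph{canonical lift} is defined recursively by
\begin{equation}\label{eq:can}
X_j^\tau(g):=g_o\,\xi^{\ell(o)}\prod_{x\text{ child of }o}G_j*X_j^{\tau_x}(g).
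\end{equation}
We regard $X_j^\tau(g)$ as lying in the component $\ell(o)$. This determines the kernel with which it is convolved and the exponent $\gamma_\ell$ in its norm. Substituting $G_{j+1}=G_j-K_j$ and using induction on $|\tau|$, we obtain the Chen relation
\begin{equation}\label{eq:chen}
X_{j+1}^\tau(g)=\sum_{\tau'\text{ trunk of }\tau}X_j^{\tau'}(g^{\tau'}),\qquad
g^{\tau'}_x:=g_x\prod_{\substack{y\text{ child of }x\\ y\notin\tau'}}\big(-K_j*X_{j+1}^{\tau_y}(g)\big).
\end{equation}

\begin{defn}\label{def:rp}
A \emph{rough path} above $(\phi,\xi)$ is a family $\X=(X_j^\tau)_{j\ge0,\,|\tau|\le N}$ of multilinear maps $(C_b^m)^{|\tau|}\to\mathcal S'$ with the following properties.
\begin{enumerate}
\item[(R1)] $X_j^\tau(g)=g\,\xi^{\ell(o)}$ if $|\tau|=1$, and \eqref{eq:chen} holds.
\item[(R2)] There is a constant, whose least value is denoted by $\|\X\|$, such that on $I=\R$ and for all $s_x\in\N_0$,
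\[
|X_j^\tau(g)|_{j,|\tau|+\sum_xs_x}\le\|\X\|\,\eps_j^{|\tau|}\prod_{x\in\tau}\|g_x\|_{j,s_x}.
\]
\item[(R3)] If a bounded sequence of test functions converges in $C^m_{\rm loc}$, then its images under $X_j^\tau$ converge to the image of the limit, in the sense of distributions.
\end{enumerate}
We call $\X$ \emph{causal} if $\phi$ is causal and, for every $t$, the restriction of $X_j^\tau(g)$ to $(-\infty,t)$ depends only on that of $g$. It \emph{starts at zero} if all $X_j^\tau(g)$ vanish on $(-\infty,0)$. It \emph{vanishes at infinity} if $\inf_{\chi\in C_c^\infty}\|(1-\chi)\X\|=0$.
\end{defn}

The norm in (R2) makes sense for any family of multilinear maps, in particular for differences. Canonical lifts satisfy (R2) by H\"older's inequality, since $\|G_j^\ell\|_{L^1}\lesssim2^{-j\gamma_\ell}$ and $\gamma_\ell>\alpha$. They satisfy (R3) by dominated convergence. Norm limits of rough paths are rough paths, and causality is preserved. Limits of canonical lifts of compactly supported signals vanish at infinity: take $\chi=\chi_0(\cdot/R)$ with $R$ large and use Lemma~\ref{lem:norms}(iv).

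For causal $\X$, the bound (R2) holds on every half-line $I$, up to a universal factor. To see this, extend the test functions by a higher order reflection at the end point, which is bounded in all norms $\|\cdot\|_{j,s}$.

For a vertex $x$ with children $y_1,\dots,y_c$, put $\Upsilon_x:=\frac1{c!}\partial_{\ell(y_1)}\cdots\partial_{\ell(y_c)}\sigma^{\ell(x)}$. The \emph{effective force} at scale $2^{-j}$ is
\[
F_j[v]:=\sum_{s=1}^NF_j^s[v],\qquad F_j^s[v]:=\sum_{|\tau|=s}X_j^\tau\big((\Upsilon_x(v))_{x\in\tau}\big).
\]

\begin{defn}\label{def:sol}
A function $u$ is a \emph{solution} of \eqref{eq:V} on $I$ if $u=u_0+\phi*f$ on $I$ for a distribution $f$ with
\begin{equation}\label{eq:sol}
[f]+\sup_{j\ge0}\eps_j^{-N-1}\big|f-F_j[P_ju]\big|_{j,N+1}<\infty .
\end{equation}
For $I\neq\R$ we require $\X$ to be causal.
\end{defn}

By Lemma~\ref{lem:norms}(iii), solutions belong to $\B^\alpha_{p,\infty}(I)\subset L^\infty(I)$. Lemma~\ref{lem:norms}(ii) and \eqref{eq:theta} give
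\begin{equation}\label{eq:sum}
\eps_j^{-N-1}|h|_{j,N+1}\lesssim2^{-(i-j)\theta}\,\eps_i^{-N-1}|h|_{i,N+1},\qquad i\ge j .
\end{equation}
Hence $f=\lim_jF_j[P_ju]$, and this limit is the meaning given to $\sigma(u)\xi$.

\begin{lem}\label{lem:classical}
For the canonical lift of $\xi\in L^p\cap L^\infty$, the solutions are exactly the bounded classical solutions.
\end{lem}

\begin{proof}
Since $\|G_j\|_{L^1}\to0$, the terms $F_j^s[P_ju]$ with $s\ge2$ tend to zero uniformly. So $f=\sigma(u)\xi$ for every solution.

Conversely, let $u$ be a bounded classical solution, $f=\sigma(u)\xi$ and $v=P_ju$. Write $h=O_s$ if $\|h\|_{L^q}\lesssim2^{-j/q}\eps_j^s$ for all $q\ge p_s$. Then $2^{-j\gamma_\ell}\xi^\ell=O_1$, and $u-v=G_j*f+O_N$ by \eqref{eq:u0}. By \eqref{eq:can}, $F_j^{s+1}[v]$ is $\xi$ times the coefficient of $\lambda^s$ in the formal expansion of $\sigma(v+\sum_i\lambda^iG_j*F_j^i[v])$. Taylor's formula and induction on $s\le N$ therefore give $2^{-j\gamma_\ell}(f-F_j^1[v]-\dots-F_j^s[v])^\ell=O_{s+1}$. The case $s=N$ is \eqref{eq:sol}.
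\end{proof}

We say that the data have \emph{size at most} $M\ge1$ if $\|u_0\|_{\kappa,p_N,\infty}$, $\|\phi\|$, $\|\X\|$ and $\|\sigma\|$ are at most $M$. For a second set of data with the same $\sigma$ we use tildes, denote differences by $\delta$, and put
\[
d:=\|\delta u_0\|_{\kappa,p_N,\infty}+\|\delta\phi\|+\|\delta\X\| .
\]

\begin{thm}\label{thm:main}
Let $p\in[1,\infty]$ and $\alpha>1/p$, and consider data of size at most $M$.
\begin{enumerate}
\item[(i)] If $\beta>0$, then \eqref{eq:V} has a solution on $\R$, and every solution satisfies $\|u\|_{\alpha,p,\infty}\le C(M)$.
\item[(ii)] Let $\beta>0$. Suppose that $\|\sigma\|\,\|\phi\|\le c(M)$ for a suitable $c(M)>0$, or that $\X$ is causal and vanishes at infinity. Then the solution on $\R$ is unique, and
\[
\|u-\tilde u\|_{\alpha,p,\infty}\le Cd
\]
for every solution $\tilde u$ with data of size at most $M$, assumed causal in the second case. The constant depends only on $M$ in the first case and is locally uniform in $\X$ in the second.
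\item[(iii)] Let $\X$ be causal and start at zero. If $\beta\ge0$, then for every $T<\infty$ there is a unique solution on $I=(-\infty,T)$. For two such sets of data,
\[
\|u-\tilde u\|_{\B^\alpha_{p,\infty}(I)}\le C(M,T)\,d .
\]
If $\beta<0$, the same holds for all $T\le T_*(M)$, where $T_*(M)>0$.
\end{enumerate}
\end{thm}

By Lemma~\ref{lem:classical}, the solution map in (ii) and (iii) extends the classical one. Some condition is needed in (ii): for $\xi=\ind_{[0,1]}$, $\phi=\ind_{[-1,1]}$ and $u_0=0$, each fixed point of $\sigma$ gives a solution.

\subsection{Proof of Theorem~\ref{thm:main}}

We begin by comparing the effective forces at two consecutive scales.

\begin{lem}\label{lem:step}
Let $j\ge0$ and $B\ge1$, and let $w,\rho\in C_b^m(\bar I)$ satisfy $\la w\ra_{j,0}\le B$ and $\|\rho\|_{j,N}\le B\eps_j^N$. Put
\[
v:=w-K_j*F_{j+1}[w]+\rho,\qquad E:=F_j[v]-F_{j+1}[w].
\]
Then, with $C=C(M,B)$,
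\[
|F_j[w]|_{j,1}\le C\eps_j,\qquad|E|_{j,N+1}\le C\eps_j^{N+1}.
\]
Let $\tilde w,\tilde\rho$ satisfy the same assumptions for a second set of data. If $\sigma$ is only in $C_b^{N+m}$, assume also that $\la w\ra_{j,1},\la\tilde w\ra_{j,1}\le B\eps_j$. Then, with $\Lambda:=\|\delta w\|_{j,0}+d$,
\[
|\delta F_j[w]|_{j,1}\le C\eps_j\Lambda,\qquad
|\delta E|_{j,N+1}\le C\eps_j^{N+1}\big(\Lambda+\eps_j^{-N}\|\delta\rho\|_{j,N}\big).
\]
\end{lem}

\begin{proof}
All $\Upsilon_x$ belong to $C_b^{m+1}$. The chain rule gives $\|\Upsilon_x(w)\|_{j,0}\le C$ and $\|\delta\Upsilon_x(w)\|_{j,0}\le C\Lambda$, so (R2) yields both claims about $F_j[w]$. In the same way, using Lemma~\ref{lem:norms}(ii) and (iii), the functions $h_s:=-K_j*F_{j+1}^s[w]$ satisfy
\begin{equation}\label{eq:hs}
\|h_s\|_{j,s}\le C\eps_j^s,\qquad\|\delta h_s\|_{j,s}\le C\eps_j^s\Lambda .
\end{equation}

\emph{Step 1: An identity.} Let $A_s\Psi$ be the coefficient of $\lambda^s$ in the formal expansion of $\Psi(w+\sum_i\lambda^ih_i)$, that is,
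\[
A_s\Psi=\sum_{c'\ge0}\frac1{c'!}\sum_{s_1+\dots+s_{c'}=s}D^{c'}\Psi(w)(h_{s_1},\dots,h_{s_{c'}}).
\]
We claim that
\begin{equation}\label{eq:id}
F_{j+1}[w]=\sum_\tau\ \sum_{(s_x):\ |\tau|+\sum_xs_x\le N}X_j^\tau\big((A_{s_x}\Upsilon_x)_{x\in\tau}\big).
\end{equation}
Insert \eqref{eq:chen} on the left. A tree with a marked trunk is specified by the trunk and the following data at each of its vertices: an ordered list of $c'$ attached trees, and one of the $\binom{c+c'}{c}$ ways to interleave them with the $c$ children in the trunk. Partial derivatives commute, so all interleavings contribute equally, with total weight $\binom{c+c'}{c}/(c+c')!=1/(c!\,c'!)$. Summing over the attached trees with $s$ vertices in a given position produces $h_s$. This proves \eqref{eq:id}.

\emph{Step 2: The bound on $E$.} Fix $\tau$ and put $\bar s:=N+1-|\tau|$. A vertex has at most $|\tau|-1$ children, so $\Upsilon_x\in C_b^{\bar s+m}$. We have $v=w+h$ with $h:=\sum_{s\le N}h_s+\rho$ and $\|h\|_{j,1}\le C\eps_j$. Write
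\[
\Upsilon_x(v)=\sum_{s<\bar s}A_s\Upsilon_x+A^*\Upsilon_x .
\]
Here $A^*\Upsilon_x$ is the sum of the Taylor remainder $\Theta_{\bar s}\Upsilon_x(w,h)$ from Lemma~\ref{lem:taylor} and finitely many monomials in $h_1,\dots,h_N,\rho$. These monomials have coefficients $D^c\Upsilon_x(w)$ with $c<\bar s$. They have total order at least $\bar s$, if $h_s$ has order $s$ and $\rho$ has order $N$. By \eqref{eq:hs} and Lemmas~\ref{lem:norms}(i) and~\ref{lem:taylor},
\begin{equation}\label{eq:As}
\|A_s\Upsilon_x\|_{j,s}\le C\eps_j^s,\qquad\|A^*\Upsilon_x\|_{j,\bar s}\le C\eps_j^{\bar s}.
\end{equation}
Expand $F_j[v]$ by multilinearity, giving $A^*\Upsilon_x$ the order $\bar s$. The terms in which the orders of the test functions add up to less than $\bar s$ are exactly those in \eqref{eq:id}. Thus $E$ is a finite sum of terms $X_j^\tau(g)$ in which the orders add up to at least $N+1-|\tau|$. The bound follows from (R2).

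\emph{Step 3: Differences.} Put $\Lambda':=\Lambda+\eps_j^{-N}\|\delta\rho\|_{j,N}$, so that $\|\delta h\|_{j,1}\le C\eps_j\Lambda'$. The coefficients $D^c\Upsilon_x$ with $c<\bar s$ belong to $C_b^{m+1}$. Hence \eqref{eq:hs} and Lemma~\ref{lem:taylor} show that the differences of the functions in \eqref{eq:As} satisfy the same bounds with the extra factor $\Lambda'$. Finally, $X_j^\tau(g)-\tilde X_j^\tau(\tilde g)$ is the sum of $(\delta X)_j^\tau(\tilde g)$ and terms in which $X_j^\tau$ has one argument $\delta g_x$. We conclude by (R2).
\end{proof}

We construct solutions by stopping the expansion at a finite scale. A \emph{solution of depth} $J\in\N$ is a distribution $f$ with $|f|_{J,1}<\infty$ and $f=F_J[u_J]$, where
\begin{equation}\label{eq:uj}
u_j:=P_ju_0+P_j\phi*f=\sum_{k=-1}^{j-1}\big(\dot P_ku_0+K_k*f\big).
\end{equation}
A solution in the sense of Definition~\ref{def:sol} is said to have depth $J=\infty$; in that case $u_j=P_ju$. Put
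\[
R_j:=f-F_j[u_j],\qquad E_j:=F_j[u_j]-F_{j+1}[u_{j+1}],\qquad\rho_j:=-\dot P_ju_0-K_j*R_{j+1}.
\]
Then
\begin{equation}\label{eq:flow}
u_j=u_{j+1}-K_j*F_{j+1}[u_{j+1}]+\rho_j,\qquad R_j=-\sum_{j\le i<J}E_i .
\end{equation}
For $J=\infty$, the second identity uses \eqref{eq:sol} and \eqref{eq:sum}.

\begin{prop}\label{prop:apriori}
There are $j_*$ and $C_*$, depending only on $M$, with the following property. Let $f$ have depth $J\le\infty$ on $I$, let $j_*\le j\le J$, and suppose that $\la u_i\ra_{i,0}\le1$ for all finite $i\in[j,J]$. Then, for these $i$,
\begin{equation}\label{eq:apriori}
|R_i|_{i,N+1}\le C_*\eps_i^{N+1},\qquad|f|_{i,1}\le C_*\eps_i .
\end{equation}
\end{prop}

\begin{proof}
We prove $|R_i|_{i,N+1}\le\eps_i^N$ by downward induction. This holds for $i=J<\infty$ because $R_J=0$, and for all large $i$ if $J=\infty$.

Suppose that it holds for all indices above $i$. For $k\ge i$, \eqref{eq:u0} and Lemma~\ref{lem:norms} give $\|\rho_k\|_{k,N}\le C(M)\eps_k^N$, and we have $\la u_{k+1}\ra_{k,0}\le2^m$. Lemma~\ref{lem:step} gives $|E_k|_{k,N+1}\le C(M)\eps_k^{N+1}$. By \eqref{eq:flow} and \eqref{eq:sum}, we get $|R_i|_{i,N+1}\le C_*\eps_i^{N+1}$, which closes the induction if $C_*\eps_{j_*}\le1$. The bound on $f=F_i[u_i]+R_i$ follows from Lemma~\ref{lem:step}, after enlarging $C_*$ and $j_*$.
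\end{proof}

\begin{prop}\label{prop:stab}
Consider two solutions on $I$, with data of size at most $M$, for which the left side of \eqref{eq:sol} is at most $B$. Put $S:=\|\delta u\|_{L^\infty(I)}$. Then, with $C=C(M,B)$ and for every $\chi\in C_c^\infty$,
\begin{equation}\label{eq:stab}
[\delta f]\le C(S+d),\qquad[(1-\chi)\delta f]\le C\|(1-\chi)\X\|(S+d)+C_\chi d .
\end{equation}
The constant $C_\chi$ depends only on $M$, $B$ and $\chi$.
\end{prop}

\begin{proof}
We have $\la u_{j+1}\ra_{j,0}\le C$, $\|\rho_j\|_{j,N}\le C\eps_j^N$ and $\|\delta u_{j+1}\|_{j,0}\lesssim S$. If $\alpha<1$, then \eqref{eq:uj} also gives
\[
\la u_{j+1}\ra_{j,1}\le C\sum_{k\le j}2^{(k-j)(1-1/p)}\eps_k=C\eps_j\sum_{k\le j}2^{(k-j)(1-\alpha)}\le C\eps_j .
\]
So Lemma~\ref{lem:step} applies at every scale. Let $r_j:=\sup_{i\ge j}\eps_i^{-N-1}|\delta R_i|_{i,N+1}$, which is finite. For $i\ge j$ we have $\eps_i^{-N}\|\delta\rho_i\|_{i,N}\le C(d+\eps_jr_j)$. Lemma~\ref{lem:step}, \eqref{eq:flow} and \eqref{eq:sum} yield
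\[
r_j\le C(S+d)+C\eps_jr_j .
\]
Fix $j_1$ with $C\eps_{j_1}\le1/2$. Then $r_{j_1}\le C(S+d)$, and hence $|\delta f|_{j,1}\le C\eps_j(S+d)$ for $j\ge j_1$. Lemma~\ref{lem:norms}(ii) covers $j<j_1$.

For the second estimate, multiply $\delta f=\delta F_j[u_j]-\sum_{i\ge j}\delta E_i$ by $1-\chi$, where $j\ge j_1$. As in Step~3 above, each term on the right is a value of $X_i^\tau$ or of $(\delta X)_i^\tau$. Estimate the terms of the first kind with $\|(1-\chi)\X\|$ in place of $\|\X\|$. For those of the second kind, use $\|(1-\chi)\delta\X\|\le C_\chi d$, which follows from Lemma~\ref{lem:norms}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The large scales.} By \eqref{eq:uj}, \eqref{eq:u0} and Lemma~\ref{lem:norms}(iii),
\begin{equation}\label{eq:osc}
\la u_i\ra_{i,0}\le C\sum_{k=-1}^{i-1}2^{k-i}\big(\eps_k+|f|_{k,1}\big).
\end{equation}
For causal $\phi$, the norm $|f|_{k,1}$ may be taken on $(-\infty,T-2^{-k-1})$. Since $\gamma-1/p=a+1-\beta$, Lemma~\ref{lem:norms}(ii) shows that
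\begin{equation}\label{eq:coarse}
|f|_{j,1}\le C_*\eps_j\quad\Longrightarrow\quad2^{k-j}\big(\eps_k+|f|_{k,1}\big)\le C2^{-(j-k)\beta}\eps_k\quad\text{for }k\le j .
\end{equation}
The constants here depend only on $M$.

\emph{Step 2: Bounds for $\beta>0$.} In this case $\omega_j:=\sum_{k<j}2^{-(j-k)\beta}\eps_k$ tends to zero. Let $f$ have depth $J$ on $\R$, and assume $\la u_J\ra_{J,0}\le1$ if $J<\infty$. If $J=\infty$, then $\la u_i\ra_{i,0}\le1$ for large $i$ by \eqref{eq:osc}.

Suppose that $\la u_i\ra_{i,0}\le1$ for all $i\in(j,J]$, where $j\ge j_*$. Proposition~\ref{prop:apriori} bounds $|f|_{j+1,1}$, and then \eqref{eq:osc} and \eqref{eq:coarse} give $\la u_j\ra_{j,0}\le C\omega_j$. This is at most $1$ if $j\ge j_0$, for some $j_0=j_0(M)\ge j_*$. By downward induction, \eqref{eq:apriori} holds for all $i\in[j_0,J]$.

For $J=\infty$, the finitely many indices $i<j_0$ are covered by Lemma~\ref{lem:norms}(ii) and successive applications of Lemma~\ref{lem:step}. So the left side of \eqref{eq:sol} is at most $C(M)$, which proves the bound in (i).

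\emph{Step 3: Existence for $\beta>0$.} For large $J$ consider the map
\[
\Phi(v):=P_Ju_0+P_J\phi*F_J[v]\qquad\text{on}\qquad\mathcal K:=\{v\in C^m(\R):\la v\ra_{J,0}\le1,\ \|v\|_{L^\infty}\le A\}.
\]
We have $|F_J[v]|_{J,1}\le C_*\eps_J$ on $\mathcal K$. So $\la\Phi(v)\ra_{J,0}\le C\omega_J\le1$ by Step~1, and $\Phi(\mathcal K)$ is bounded in $C_b^{m+1}$ independently of $A$. For large $A$, the map $\Phi$ therefore sends the closed convex set $\mathcal K\subset C^m_{\rm loc}$ into a compact subset of itself.

It is also continuous. Indeed, along a convergent sequence in $\mathcal K$, the functions $Q_J^{m+1}F_J[v]$ are bounded in $L^\infty$. They converge weak-$*$ by (R3), because $(1+2^{-J}\partial)^{m+1}$ is injective on $L^\infty$. Convolution with the integrable kernel $(1+2^{-J}\partial)^{m+1}P_J\phi$ turns this into pointwise convergence, and compactness does the rest. The Schauder--Tychonoff theorem gives a solution $f^J$ of depth $J$, to which Step~2 applies.

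Choose a subsequence along which $Q_j^{m+1}f^J\to Q_j^{m+1}f$ weak-$*$ in $L^\infty$ for every $j$. Then $u_j^J\to u_j$ boundedly in $C^m_{\rm loc}$, so $F_j[u_j^J]\to F_j[u_j]$ by (R3). The bounds \eqref{eq:apriori} pass to the limit by lower semicontinuity, and the small indices are treated as in Step~2. Hence $u=u_0+\phi*f$ is a solution. This proves (i).

\emph{Step 4: Existence in (iii).} Now $F_J[v]$ vanishes on $(-\infty,0)$ and $P_J\phi$ is supported in $[2^{-J},\infty)$. The iterates of $\Phi$ therefore become stationary on each half-line $(-\infty,t)$ and give a solution $f$ of depth $J$. We need bounds that are uniform in $J$.

Let $k_0\ge j_*$ be chosen below, and let $T_0\ge0$ be a multiple of $2^{-k_0}$. Suppose that $|f|^{T_0}_{k,1}\le B\eps_k$ for $k<k_0$; for $T_0=0$ this holds with $B=0$. Let $k_0\le j\le J$. We show by induction on $t\in2^{-J}\N_0$, for $t\le T_0+2^{-k_0}$, that
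\[
\la u_i\ra^t_{i,0}\le1\qquad\text{for all }i\in[j,J].
\]
The induction hypothesis and Proposition~\ref{prop:apriori} give $|f|_{k,1}^{t-2^{-J}}\le C_*\eps_k$ for $k\in[j,J]$. For $t=0$ this is trivial. Split the causal form of \eqref{eq:osc} at $k_0$ and at $j$. The terms $k<k_0$ involve $f$ only up to time $T_0$, and the others only up to time $t-2^{-J}$. Using \eqref{eq:coarse} for the middle range, we obtain
\[
\la u_i\ra^t_{i,0}\le C\sum_{k<i}2^{k-i}\eps_k+CB2^{k_0-j}+C\sum_{k_0\le k<j}2^{-(j-k)\beta}\eps_k+C\sum_{k\ge j}\eps_k ,
\]
where $C$ depends only on $M$.

If $\beta\ge0$ or $j=k_0$, the last two sums are at most $C\eps_{k_0}$. Choose $k_0=k_0(M)$ so large that these sums and the first one add up to at most $1/2$ for all $i\ge k_0$. Then choose $j$ with $CB2^{k_0-j}\le1/2$, taking $j=k_0$ if $B=0$. This closes the induction, and \eqref{eq:apriori} holds up to time $T_0+2^{-k_0}$.

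For any $\beta$, the case $T_0=0$ gives uniform bounds up to $T_*:=2^{-k_0}$. If $\beta\ge0$, we repeat the argument with a new $B$ but the same $k_0$, and reach any $T$ in finitely many steps. Letting $J\to\infty$ as in Step~3 gives a solution on $I$ for which the left side of \eqref{eq:sol} is at most $C(M,T)$.

\emph{Step 5: Uniqueness and continuity.} We have
\begin{equation}\label{eq:du}
\delta u=\delta u_0+\delta\phi*\tilde f+\phi*\delta f .
\end{equation}
By \eqref{eq:stab} and Lemma~\ref{lem:norms}(iii), it suffices to prove $S\le Cd$.

Consider the first case of (ii). Here $S\le Cd+C\|\phi\|(S+d)$ with $C=C(M)$ by Step~2. This suffices if $\|\phi\|\le\lambda M$ for a small $\lambda=\lambda(M)\le1$. Take $c(M)=\lambda^2$. If $\|\phi\|>\lambda$, then $\|\sigma\|\le\lambda$, and we replace $(\sigma,\phi,X_j^\tau,f)$ by $(\sigma/\lambda,\lambda\phi,\lambda^{|\tau|-1}X_j^\tau,f/\lambda)$ in both sets of data. This preserves solutions and the size bound $M$, does not increase $d$, and makes $\|\phi\|\le\lambda M$.

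In the causal cases let $S(t):=\|\delta u\|_{L^\infty(-\infty,t)}$, and apply Proposition~\ref{prop:stab} on each half-line. In (iii), \eqref{eq:du} and Lemma~\ref{lem:norms}(iii) give
\begin{equation}\label{eq:gron}
S(t)\le Cd+C\sum_{k\ge-1}\eps_k\,\bar S(t-2^{-k-1}),
\end{equation}
where $\bar S(t):=\ind_{t>-R}\,S(t\wedge R)$ and $R=|T|$.

In the second case of (ii), split $\delta f=(1-\chi)\delta f+\chi\delta f$. Choose $\chi$ with $\|(1-\chi)\X\|$ so small, depending on $M$, that the first part can be absorbed by \eqref{eq:stab}. This is an open condition on $\X$. If $\chi$ is supported in $(-R,R)$, the Leibniz formula gives $[\chi\delta f]^t\le C_\chi\ind_{t>-R}[\delta f]^{t\wedge R}$. So \eqref{eq:gron} holds again, now for all $t\le\infty$.

In \eqref{eq:gron}, absorb the terms $k\ge j$ for a large fixed $j$. This gives $S(t)\le Cd+C\bar S(t-2^{-j})$, and finitely many iterations yield $S\le Cd$. Taking $d=0$ proves uniqueness. In (iii), every solution thus coincides with the one from Step~4, so the constant depends only on $M$ and $T$.
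\end{proof}

\subsection{Optimality of the parameter range}

In this subsection all components have the same exponents $\beta<1$ and $\gamma>0$, and $\alpha=\beta+\gamma-1$.

\begin{prop}\label{prop:sharp}
Let $p\in[1,\infty]$ and $u_0=0$.
\begin{enumerate}
\item[(i)] Let $\alpha\le1/p$. There are a causal $\phi\in\B^\gamma_{1,\infty}$, a signal $\xi\in\B^{\beta-1}_{p,\infty}$ supported in $[0,3]$ and $\sigma\in C_c^\infty$ for which \eqref{eq:V} has infinitely many solutions on $(-\infty,2)$. These solutions are so smooth that $\sigma(u)\xi$ is a classical product.
\item[(ii)] Let $\alpha>1/p$ and $\beta<0$. There are $\sigma\in C_b^\infty$ and a causal rough path starting at zero for which \eqref{eq:V} has no solution on $(-\infty,1)$. The rough path is a limit of canonical lifts of smooth signals.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi\in C_c^\infty$ equal $1$ on $[0,3]$. Recall that a homogeneous distribution of degree $s$ lies locally in $\B^{s+1/q}_{q,\infty}$ for every $q$.

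(i) Take $n=1$, $\phi=\chi t_+^{\gamma-1}$, an integer $b>\gamma+3$, and
\[
\xi:=A\,\chi_1(t)\,\mathrm{Re}\,(t-1+i0)^{-\gamma},\qquad A^{-1}:=\int_0^1(1-s)^{\gamma-1}s^{b-\gamma}\dd s ,
\]
where $\chi_1\in C_c^\infty((0,3))$ equals $1$ on $[1/2,2]$. Then $\xi\in\B^{1/p-\gamma}_{p,\infty}\subset\B^{\beta-1}_{p,\infty}$. Let $\sigma(u)=u$ for $|u|\le1$, and put $u:=c(t-1)_+^b$ with $|c|\le1$. The product $u\xi$ is classical, and by homogeneity it equals $cA(t-1)_+^{b-\gamma}$ on $(-\infty,2)$. Its convolution with $\phi$ is $u$ on this interval.

(ii) Take $n=2$ and $\phi^1=\phi^2=\chi t_+^{L-1}/(L-1)!\in\B^L_{1,\infty}$. Since $L>2m+2$, we can sum \eqref{eq:means} to obtain $\|G_j*f\|_{j,s}\lesssim|f|_{j,s}$. By \eqref{eq:can} and Lemma~\ref{lem:norms}(i) and (v), the canonical lift is then a locally Lipschitz function of $\xi\in\B^{\beta-1}_{p,\infty}$.

Let $w$ be smooth on $(-\infty,1)$, zero on $(-\infty,1/4]$ and equal to $(1-t)^{-b}$ on $[1/2,1)$, where $b\ge1$. For $t<1$ put
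\[
\xi^1+i\xi^2:=w^{(L)}e^{iw},\qquad\sigma^1(u):=\cos(u^1+u^2),\qquad\sigma^2(u):=\sin(u^1+u^2).
\]
The classical solution on $(-\infty,1)$ satisfies $u^1+u^2=\phi^1*w^{(L)}=w$, so it is unbounded.

Use a smooth dyadic partition of unity to split $\xi$ into pieces $\xi_k$ supported where $1-t\sim2^{-k}$. For large $k$, the piece $\xi_k$ has amplitude $2^{k(b+L)}$ and frequency $\Lambda_k:=2^{k(b+1)}$, and each derivative of its amplitude or of $1/w'$ costs a factor $2^k$. Integrating by parts $\nu$ times gives
\[
\|\Delta_j\xi_k\|_{L^p}\lesssim2^{k(b+L)}\min\big(1,\ ((2^j+2^k)/\Lambda_k)^\nu\big).
\]
Take $\nu\ge2(1-\beta)$. Since $2^k\le\Lambda_k^{1/2}$, we obtain
\[
\|\xi_k\|_{\beta-1,p,\infty}\lesssim2^{k(b+L)}\Lambda_k^{\beta-1}=2^{k(L-1+(b+1)\beta)} .
\]
As $\beta<0$, this is summable for large $b$. So the lifts of the partial sums converge to a causal rough path. On each half-line $(-\infty,t)$ with $t<1$, it agrees with a canonical lift. By Lemma~\ref{lem:classical}, a solution on $(-\infty,1)$ would be the classical one. This is impossible, because solutions are bounded.
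\end{proof}

\section{The enhancement}\label{sec:lift}

\subsection{Relation to the resonant term}

In this subsection all components have the same exponents, with $p\ge2$, $\beta>0$ and $\alpha+\beta<1$, and we take $N=2$.

\begin{prop}\label{prop:res}
Suppose that each $\phi^\ell$ satisfies \eqref{eq:moment} for some $r_\ell$. For $\xi\in L^p\cap L^\infty$, let $\mu$ be the matrix with entries $\pi(\phi^{\ell'}*\xi^{\ell'},\xi^\ell)$. Then the canonical lift is a function of $(\xi,\mu)\in\B^{\beta-1}_{p,\infty}\times\B^{\alpha+\beta-1}_{p/2,\infty}$ that is Lipschitz continuous on bounded sets.
\end{prop}

\begin{proof}
Trees with one vertex are covered by Lemma~\ref{lem:norms}(v). For a tree with two vertices, let $\xi$ and $\zeta$ be the scalar signals at the root and at the leaf. Let $\phi$ and $r$ belong to the leaf, and put $y:=\phi*\zeta$. Then
\[
X_j^\tau(g_0,g_1)=g_0\,g_1(\cdot-r)\big(\pi(y,\xi)+W_j\big)+g_0\sum_{i\ge j}\xi\,C_i ,
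\]
where
\[
W_j:=T_{y-P_jy}\xi+T_\xi(y-P_jy)-\pi(P_jy,\xi),\qquad C_i:=K_i*(g_1\zeta)-g_1(\cdot-r)\,K_i*\zeta .
\]
By Lemma~\ref{lem:norms}(iv) and (v), the term with $\pi(y,\xi)$ satisfies (R2) with constant $\lesssim\|\pi(y,\xi)\|_{\alpha+\beta-1,p/2,\infty}$. The other terms are bilinear in $(\xi,\zeta)$, so it suffices to bound them when $\|\xi\|,\|\zeta\|\le1$.

We have $\|y-P_jy\|_{L^p}\lesssim2^{-j\alpha}$, $\|y-P_jy\|_{\alpha,p,\infty}\lesssim1$ and $\|\Delta_iP_jy\|_{L^p}\lesssim2^{-i\alpha}\min(1,2^{j-i})$. Bony's estimates \cite[Lemma~2.1]{PT} then bound the three terms of $W_j$, in order, by $2^{-j\alpha}$ in $\B^{\beta-1}_{p/2,\infty}$, by $1$ in $\B^{\alpha+\beta-1}_{p/2,\infty}$, and by $2^{j(1-\alpha-\beta)}$ in $L^{p/2}$. Hence $\|Q_jW_j\|_{L^{p/2}}\lesssim2^{j(1-\alpha-\beta)}$. Since $2^{j(2/p-\gamma)}2^{j(1-\alpha-\beta)}=\eps_j^2$, Lemma~\ref{lem:norms}(iv) gives (R2) for this term.

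For $C_i$, note that $(\cdot-r)K_i=\dot P_i((\cdot-r)\phi)+(t\dot\eta_i)*\phi$, where $\dot\eta_i$ is the kernel of $\dot P_i$. The function $t\dot\eta_i$ has $L$ vanishing moments and $L^1$-norm $\lesssim2^{-i}$. Therefore \eqref{eq:moment} gives $\|(\cdot-r)K_i^{(\nu)}\|_{L^1}\lesssim2^{i(\nu-\gamma-1)}$ for every $\nu$. With $b:=Q_i\zeta$, we have $\|b\|_{L^p}\lesssim2^{i(1-\beta)}$, and integration by parts yields
\[
C_i(t)=\int(K_i+2^{-i}K_i')(z)\big(g_1(t-z)-g_1(t-r)\big)b(t-z)\dd z-2^{-i}K_i*(g_1'b)(t).
\]
Let $s\in\N_0$ and $1/q:=1/p_{s+2}-2/p\in[0,1/p_s]$, and put $1/q_1:=1/p+1/q$. Since $\|g_1(\cdot-z)-g_1(\cdot-r)\|_{L^q}\le|z-r|\,\|g_1'\|_{L^q}$, we get
\[
\|C_i\|_{L^{q_1}}+2^{-i}\|C_i'\|_{L^{q_1}}\lesssim2^{-i(\alpha+1)}\|g_1'\|_{L^q}.
\]
For the derivative we used that $C_i'$ is the same commutator with $K_i'$ in place of $K_i$, minus $g_1'(\cdot-r)K_i*\zeta$. Lemma~\ref{lem:norms}(ii) and (iv) now give
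\[
\Big\|Q_j\sum_{i\ge j}\xi C_i\Big\|_{L^{p_{s+2}}}\lesssim\sum_{i\ge j}2^{-i(\alpha+\beta)}\|g_1'\|_{L^q}\lesssim2^{j(1-\alpha-\beta-1/q)}\|g_1\|_{j,s}.
\]
Multiplying by $g_0$ and using Lemma~\ref{lem:norms}(iv) once more proves (R2).
\end{proof}

Recall from \cite{PT} that a \emph{convolutional rough path} $(\xi_1,\mu)$ is a limit of pairs $(\xi,\pi(\phi_1*\xi,\xi))$ with $\xi\in C_c^\infty$, in the topology of Proposition~\ref{prop:res}.

\begin{cor}\label{cor:PT}
Let $p\ge3$, $0<\beta_1\le\beta_2\le1$ and $\gamma_1\le\gamma_2$. Suppose that $\alpha=\beta_1+\gamma_1-1>1/p$, $\alpha+\beta_1<1<2\alpha+\beta_1$ and $\alpha+\beta_2>1$. Let $\phi_i\in\B^{\gamma_i}_{1,\infty}$ satisfy \eqref{eq:moment}, let $\sigma_1,\sigma_2\in C_b^3$, and let $u_0\in\B^{2\alpha}_{p/2,\infty}$. Then the equation
\[
u=u_0+\phi_1*(\sigma_1(u)\xi_1)+\phi_2*(\sigma_2(u)\xi_2)
\]
has a solution on $\R$ for every convolutional rough path $(\xi_1,\mu)$ and every $\xi_2\in\B^{\beta_2-1}_{p,\infty}$. The solution is unique and locally Lipschitz continuous in $(u_0,\xi_1,\mu,\xi_2)$ if the vector fields are small. The same holds without smallness if the kernels are causal, provided that $p<\infty$ or $\xi_2$ has compact support.
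\end{cor}

\begin{proof}
Use the exponents $\beta_1,\gamma_1$ for all components, and fix $\beta'\in(1-\alpha,\beta_2)$. By Bony's estimates, the resonant terms involving $\xi_2$ are continuous bilinear functions of $\xi_1\in\B^{\beta_1-1}_{p,\infty}$ and $\xi_2\in\B^{\beta'-1}_{p,\infty}$. In the latter space, $\xi_2$ is a limit of smooth functions in $L^p\cap L^\infty$. They can be taken compactly supported if $p<\infty$ or $\xi_2$ has compact support. Proposition~\ref{prop:res} thus provides a rough path, and Theorem~\ref{thm:main}(i) and (ii) apply.
\end{proof}

\begin{rem}
Two features of \cite[Theorem~3.10]{PT} are not reproduced here. There $\sigma_2\in C_b^2$ suffices, and $u_0$ may have a paracontrolled part in addition to a term in $\B^{2\alpha}_{p/2,\infty}$.
\end{rem}

Without \eqref{eq:moment}, the solution is not a continuous function of the convolutional rough path, however small $\sigma$ is.

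\begin{example}\label{ex:two}
Let $k:=\chi t_+^{\gamma-1}$, where $\chi\in C_c^\infty((-0.1,0.1))$ equals $1$ near $0$, and let $\phi:=k(\cdot-2)+k(\cdot-3)$. For $0\ne\psi\in C_c^\infty((3,3.1))$ and large $\omega$, put
\[
h:=\omega^{\gamma/2}\psi\cos(\omega\,\cdot),\qquad\xi^1:=h(\cdot+2)-h(\cdot+3),\qquad\xi^2:=\omega^\gamma k*h .
\]
Then $\|\xi\|\lesssim\omega^{(\alpha+\beta-1)/2}\to0$. Because $\phi*\xi^1=k*h(\cdot-1)-k*h(\cdot+1)$, the supports of $\phi*\xi$ and $\xi$ are at distance at least $0.8$. The Littlewood--Paley kernels decay rapidly, so $\|\Delta_i(\phi*\xi)\Delta_{i'}\xi\|_{L^{p/2}}\lesssim2^{-i}\|\xi\|^2$ for $|i-i'|\le1$. Hence $\pi(\phi*\xi,\xi)\to0$ as well.

Now let $c\in C_c^\infty$ equal $0$ on $[0,0.1]$ and $1$ on $[1,1.1]$. For $\lambda>0$ consider
\[
u^1=c,\qquad u^2=\phi*(\lambda u^1\xi^1),\qquad u^3=\phi*(\lambda u^2\xi^2),
\]
with the vector fields cut off outside a large ball. Then $u^2=\lambda(k*h+k*h(\cdot-1))$, and so $u^2\xi^2=\lambda\omega^\gamma(k*h)^2$. Since $\omega^\gamma|\hat k(\omega)|\to\Gamma(\gamma)$, this converges boundedly and weakly to $\frac12\lambda\Gamma(\gamma)^2\psi^2$. Thus $u^3\to\frac12\lambda^2\Gamma(\gamma)^2\phi*\psi^2\ne0$, whereas $u^3=0$ for the zero signal.
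\end{example}

\subsection{Stochastic construction}\label{sec:stoch}

Fix $T<\infty$ and a filtered probability space satisfying the usual conditions. Let $\xi^\ell$ be the derivative of a process $Z^\ell$ that is constant outside $[0,T]$. We assume that $\phi$ is causal and that each component is of one of two types.
\begin{enumerate}
\item[(C)] $\mathrm dZ^\ell=b\dd t+c\cdot\mathrm dW$, with a Brownian motion $W$ and bounded predictable $b,c$. The kernel lies in $\B^{1/2+\varsigma}_{1,\infty}$ for some $\varsigma>0$.
\item[(J)] On $[0,T]$, $Z^\ell$ is a L\'evy process with bounded jumps. The kernel lies in $\B^{1+\varsigma}_{1,\infty}$ for some $\varsigma>0$.
\end{enumerate}
Choose $0<a<\min(\varsigma/2,1/4)$, an integer $N\ge2/a$, and $p:=2N$. Put $e_\ell:=2$ for type (C) and $e_\ell:=p$ for type (J), and set
\[
\alpha:=a+\frac1p,\qquad\beta_\ell:=\frac1{e_\ell}-\frac1{2p},\qquad\alpha':=\alpha+\frac1{2p}=\gamma_\ell-1+\frac1{e_\ell}.
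\]
Then $\phi^\ell\in\B^{\gamma_\ell}_{1,\infty}$, $\beta>0$, $\alpha<1$ and $\theta>0$. The inequalities of Burkholder--Davis--Gundy and of Kunita \cite[Theorem~4.4.23]{Ap}, combined with those of Minkowski and H\"older, give for predictable $A$
\begin{equation}\label{eq:bdg}
\Big\|\int A\dd Z^\ell\Big\|_{L^r(\Omega)}\lesssim\Big(\int_0^T\|A_t\|_{L^r(\Omega)}^{e_\ell}\dd t\Big)^{1/e_\ell},\qquad2\le r\le p .
\end{equation}
Let $\cX_j^\tau(g)$ be the It\^o version of \eqref{eq:can}. It is the stochastic differential $g_o\prod_x\big(G_j*\cX_j^{\tau_x}(g)\big)\dd Z^{\ell(o)}$, in which the convolutions are predictable versions of It\^o integrals. Since $G_j^\ell\in L^{e_\ell}$ by \eqref{eq:amal} below, it is well defined for bounded predictable $g$, and by localisation for locally bounded $g$.

\begin{thm}\label{thm:ito}
Almost surely there is a causal rough path $\X$ above $(\phi,\xi)$ that starts at zero. It can be chosen so that $X_j^\tau(g)=\cX_j^\tau(g)$ almost surely for all adapted processes $g_x$ with paths in $C_b^1$.
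\end{thm}

\begin{proof}
\emph{Step 1: Moments.} Fix $j$, let $I_\nu:=2^{-j}[\nu,\nu+1]$, and put $\|H\|_{(\ell)}:=\sum_{\nu\in\mathbb Z}\|H\|_{L^{e_\ell}(I_\nu)}$. For $i\ge j$ we have
\[
\|H\|_{L^{e}(I_\nu)}\lesssim2^{i(1-1/e)}\big(\|H\|_{L^1(I_\nu)}+2^{-i}\|H'\|_{L^1(I_\nu)}\big).
\]
Applying this to each $K_i$ and using \eqref{eq:means}, we get
\begin{equation}\label{eq:amal}
\|G_j^\ell\|_{(\ell)}\lesssim2^{-j\alpha'} .
\end{equation}
Let $\mathsf q$ be the kernel of $Q_j$. For $y\in\R^{|\tau|}$ put $g^y_x:=\mathsf q(\cdot-y_x)$. For a causal kernel $H$, define recursively
\[
\Psi^\tau_H(z):=\Big\|H(s)\,\mathsf q(z_o-s)\prod_{x\text{ child of }o}\Psi^{\tau_x}_{G_j}(z-s)\Big\|_{L^{e_{\ell(o)}}(\mathrm ds)} .
\]
Here $s$ is subtracted from every coordinate, and each factor depends only on the coordinates in its own subtree. By \eqref{eq:bdg}, H\"older's inequality and induction,
\[
\|H*\cX_j^\tau(g^y)(t)\|_{L^{p/|\tau|}(\Omega)}\lesssim\Psi^\tau_H(t-y).
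\]
Write $\bar\Psi(z):=\sup_{|s|\le2^{-j}}\Psi(z-s)$. Splitting the $L^{e}$-norm over the intervals $I_\nu$ and then integrating in $z$ gives
\[
\|\bar\Psi_H^\tau\|_{L^1}\le3\|H\|_{(\ell(o))}\|\bar{\mathsf q}\|_{L^1}\prod_x\|\bar\Psi^{\tau_x}_{G_j}\|_{L^1}\lesssim\|H\|_{(\ell(o))}2^{-j(|\tau|-1)\alpha'},
\]
where the last step uses \eqref{eq:amal} and induction.

Let $Y(t,y)$ be a jointly measurable version of $\mathsf q*\cX_j^\tau(g^y)(t)$. It vanishes unless $t\ge0$ and $t\ge y_x$ for all $x$. For $s\le T$ we have $\mathsf q(t-s)\le e^{-(t-T)_+/2}H(t-s)$, where $H(t):=2^je^{-2^{j-1}t}\ind_{t>0}$ satisfies $\|H\|_{(\ell)}\lesssim2^{j(\gamma_\ell-\alpha')}$. Consequently,
\[
V_j^\tau:=\int\|Y(t,t-z)\|_{L^{p/|\tau|}(\mathrm dt)}\dd z\qquad\text{satisfies}\qquad\mathbb EV_j^\tau\lesssim2^{j(\gamma_{\ell(o)}-|\tau|\alpha')} .
\]
Since $\alpha'>\alpha$, we conclude that $\sup_j2^{j(|\tau|\alpha-\gamma_{\ell(o)})}V_j^\tau<\infty$ almost surely.

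\emph{Step 2: The pathwise operators.} With $\hat g:=g+2^{-j}g'$ we have $g=\int\mathsf q(\cdot-y)\hat g(y)\dd y$. Define
\[
X_j^\tau(g):=(1+2^{-j}\partial)\int Y(\cdot,y)\prod_x\hat g_x(y_x)\dd y .
\]
The inequalities of Minkowski and H\"older give $\|Q_jX_j^\tau(g)\|_{L^q}\le V_j^\tau\prod_x\|\hat g_x\|_{L^{q_x}}$ whenever $1/q=|\tau|/p+\sum_x1/q_x\le1$. This implies (R2). Dominated convergence gives (R3). The support of $Y$ shows that $\X$ is causal and starts at zero.

Let $g$ be adapted with $\hat g$ bounded. The variable $\hat g_x(y_x)$ is known at time $y_x\vee0$, and every integrand containing the vertex $x$ vanishes up to that time. So this factor can be moved inside the It\^o integrals, and the stochastic Fubini theorem gives $X_j^\tau(g)=\cX_j^\tau(g)$. The general case follows by localisation.

The It\^o objects satisfy (R1) by linearity of the integral. For deterministic $g$, the test functions $g^{\tau'}$ in \eqref{eq:chen} are adapted with paths in $C_b^1$. Hence $\X$ satisfies (R1) almost surely for any countable family of test functions. Choosing this family dense in the sense of (R3) gives (R1) for all $g$.
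\end{proof}

\section{Application to stochastic Volterra equations with jumps}\label{sec:appl}

In the setting of Section~\ref{sec:stoch}, consider
\begin{equation}\label{eq:sve}
u^\ell(t)=u_0^\ell(t)+\int_0^t\phi^\ell(t-s)\sigma^\ell(u(s))\dd Z^\ell_s,\qquad t\in[0,T).
\end{equation}

\begin{cor}
Outside a single null set, \eqref{eq:sve} has a unique pathwise solution on $(-\infty,T)$ for every $u_0\in\B^\kappa_{p_N,\infty}$ and every $\sigma\in C_b^{N+1}$. It is locally Lipschitz continuous in $(u_0,\X)$. For deterministic $u_0$ and $\sigma$, it is a continuous adapted solution of \eqref{eq:sve} in the It\^o sense.
\end{cor}

\begin{proof}
The first two assertions follow from Theorems~\ref{thm:main}(iii) and~\ref{thm:ito}.

The solutions of finite depth are obtained by finitely many iterations of $\Phi$, so they are adapted. By uniqueness, the whole sequence converges in Step~4 of the proof of Theorem~\ref{thm:main}. Hence $u$ is adapted, and $F_j[P_ju]$ is a sum of the It\^o objects $\cX_j^\tau$, evaluated at uniformly bounded test functions. By \eqref{eq:bdg} and \eqref{eq:amal}, the terms with $|\tau|\ge2$ tend to zero in $L^2(\Omega)$ when paired with a test function. The remaining term converges to $\sigma(u)\dd Z$. Thus $f=\sigma(u)\dd Z$, and \eqref{eq:sve} follows because $P_j\phi^\ell\to\phi^\ell$ in $L^{e_\ell}$.
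\end{proof}

Arbitrary L\'evy processes are included by truncating the large jumps, since on $[0,T]$ this changes the process only on an event of small probability. Neither threshold can be lowered in this scale of kernels. Indeed, $t_+^{-1/2}$ is locally in $\B^{1/2}_{1,\infty}$ but is not square integrable, and $\ind_{[0,1]}\in\B^1_{1,\infty}$ passes jumps on to the solution.

For Brownian noise, the condition $\alpha>1/3$ of \cite{PT} requires $\gamma>5/6$, and \cite{BFGMS} treats the fractional kernel for $\gamma>1/2$. The corollary also allows, for example, localised versions of $\sum_kc_k(t-t_k)_+^{\gamma-1}$ with $\gamma\in(1/2,1)$, summable $c_k>0$ and a dense set of delays $t_k\ge0$. Such kernels are unbounded near every delay. We have not constructed enhancements for fractional Brownian motion, or for Brownian motion with two-sided kernels.

\appendix
\section{An auxiliary Taylor estimate}\label{sec:app}

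For $s\in\N_0$ put $\Theta_s\Psi(w,h):=\Psi(w+h)-\sum_{c<s}\frac1{c!}D^c\Psi(w)h^{\otimes c}$.

\begin{lem}\label{lem:taylor}
Let $j\ge0$, $\Psi\in C_b^{s+m}$, $\la w\ra_{j,0}\le B$ and $\|h\|_{j,1}\le B\eps_j$. Then
\begin{equation}\label{eq:taylor}
\|\Theta_s\Psi(w,h)\|_{j,s}\le C\eps_j^s .
\end{equation}
Let $s\ge1$, and let $\tilde w,\tilde h$ satisfy the same assumptions. If $\Psi\in C_b^{s+m+1}$, or if $\la w\ra_{j,1},\la\tilde w\ra_{j,1}\le B\eps_j$, then
\[
\|\Theta_s\Psi(w,h)-\Theta_s\Psi(\tilde w,\tilde h)\|_{j,s}\le C\big(\eps_j^s\|\delta w\|_{j,0}+\eps_j^{s-1}\|\delta h\|_{j,1}\big).
\]
The constants depend only on $B$ and the norm of $\Psi$.
\end{lem}

\begin{proof}
For $s=0$, \eqref{eq:taylor} is the chain rule. For $s\ge1$ it follows from the chain rule, Lemma~\ref{lem:norms}(i) and the formula
\[
\Theta_s\Psi(w,h)=\int_0^1\frac{(1-t)^{s-1}}{(s-1)!}D^s\Psi(w+th)\dd t\ h^{\otimes s}.
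\]

We next show that \eqref{eq:taylor} remains true for $s\ge1$ and $\Psi\in C_b^{s+m-1}$ if $\la w\ra_{j,1}\le B\eps_j$. With $\Xi:=D^{s-1}\Psi\in C_b^m$ we have
\[
\Theta_s\Psi(w,h)=\int\big(\Xi(w+th)-\Xi(w)\big)\,\varrho(\mathrm dt)\ h^{\otimes(s-1)} .
\]
Here $\varrho$ is the Dirac mass at $1$ if $s=1$, and has density $(1-t)^{s-2}/(s-2)!$ on $[0,1]$ otherwise. The bracket is bounded pointwise by $C|h|$. In each of its derivatives of order $1,\dots,m$, every term of the chain rule contains a derivative of $w$ or of $h$ as a factor. Hence $\|\Xi(w+th)-\Xi(w)\|_{j,1}\le C\eps_j$, which gives \eqref{eq:taylor}.

Finally, $\partial_w\Theta_s\Psi=\Theta_s(D\Psi)$ and $\partial_h\Theta_s\Psi=\Theta_{s-1}(D\Psi)$. By the above, these have norms at most $C\eps_j^s$ in $\|\cdot\|_{j,s}$ and $C\eps_j^{s-1}$ in $\|\cdot\|_{j,s-1}$, respectively, on the segment from $(\tilde w,\tilde h)$ to $(w,h)$. Integrating along this segment proves the difference estimate.
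\end{proof}

\end{document}
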